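\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\DeclareMathOperator{\des}{Des}
\DeclareMathOperator{\asc}{Asc}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}

\newcommand{\bchi}{\boldsymbol{\chi}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bepsilon}{\boldsymbol{\epsilon}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}

\title{The parabolic coset poset beyond finite Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

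\begin{document}

\maketitle

\begin{abstract}
Douvropoulos and Josuat-Verg\`es proved that the poset of parabolic cosets of a finite Coxeter group is Cohen-Macaulay, and asked about complex reflection groups and infinite Coxeter groups. We prove, without any classification, that the poset is homotopy Cohen-Macaulay for every finite complex reflection group and every Coxeter group of finite rank, and we determine its homology representation. The positivity of this representation after a sign twist extends to all Coxeter groups, and fails for every non-real complex reflection group. We also prove that the poset is CL-shellable for each finite complex reflection group having no factor $G_{32}$ or $G_{34}$.
\end{abstract}

\section{Introduction}

A family of subgroups of a group gives rise to a {\it coset poset}, which consists of all their cosets under inclusion. Following Abels and Holz~\cite{AH}, the connectivity of this poset measures how well the family generates the group.

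Let $W$ be a reflection group of rank $n$. We study the coset poset $\PP$ of the family of all parabolic subgroups of $W$, and its proper part $\bar\PP:=\PP-\{W\}$. Two earlier works deal with this poset.
\begin{itemize}
\item Douvropoulos and Josuat-Verg\`es~\cite{DJV} treat finite Coxeter groups. They prove that $\PP$ is Cohen-Macaulay by an induction along the weak order. They compute the character $\bxi$ of $\tilde H_{n-1}(\bar\PP)$, and show that its product with the sign character $\bepsilon$ is a sum of parabolic permutation characters. Their last section proposes the cases of complex reflection groups and of infinite Coxeter groups.
\item Dufresne and Jeffries~\cite{DJ} meet $\PP$ in invariant theory, as the intersection poset of the graphs of the elements of a finite linear group. Their local cohomology method, combined with Chevalley's theorem, gives the vanishing of the lower homology with complex coefficients. They also state that the poset is shellable whenever all isotropy subgroups are generated by reflections \cite[Theorem~4.3]{DJ}. However, the proof has a gap and the statement is false in that generality (see Section~\ref{sec:final}).
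\end{itemize}

We settle both cases proposed in~\cite{DJV}: the poset $\PP$ is homotopy Cohen-Macaulay for all finite complex reflection groups and all Coxeter groups of finite rank (Theorem~\ref{theo:CM}). In the complex case, the graphs considered in~\cite{DJ} form a complete intersection, and we apply a theorem of Hamm to its link. In the infinite case, we compare $\bar\PP$ with the Segre product of two copies of the Coxeter complex. The results of~\cite{DJV} on homology then extend as follows.
\begin{itemize}
\item The formula for $\bxi$ in terms of the M\"obius function holds for all complex reflection groups (Theorem~\ref{theo:char}). Its positivity after a linear twist characterizes the real groups among them (Theorem~\ref{theo:real}).
\item For an irreducible infinite Coxeter group, the homology twisted by $\bepsilon$ is a permutation module, described by ascent sets (Theorem~\ref{theo:infinite}).
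\end{itemize}

The stronger statement that one would like for finite groups is shellability. In Section~\ref{sec:unimodal}, we reduce CL-shellability to a condition on cosets of rank $2$, and verify it for the real groups and the groups $G(m,p,n)$. Section~\ref{sec:exc} verifies it by hand for all exceptional groups but two (Theorem~\ref{theo:shell}). For the remaining groups, $G_{32}$ and $G_{34}$, we prove the Cohen-Macaulay property but leave shellability open.

\section{The parabolic coset poset}

Throughout, $W$ is a group of one of the following two kinds.

First, $W$ may be a finite {\it complex reflection group}, acting unitarily on $V\simeq\mathbb{C}^n$ with no nonzero fixed vector. Our reference is~\cite{LT}. The {\it parabolic subgroups} are the pointwise stabilizers $W_X$ of subspaces $X\subset V$. By Steinberg's theorem, they are generated by reflections. Hence $X\mapsto W_X$ identifies the intersection lattice $\LL$ of the reflecting hyperplanes (a geometric lattice under reverse inclusion) with the lattice of parabolic subgroups, and $\Fix(w)\in\LL$ for all $w\in W$. We put $\rk W_X=\codim X$ for $X\in\LL$.

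Second, $(W,S)$ may be a {\it Coxeter system} with $\#S=n$. Our references are~\cite{AB,Hu}. The {\it parabolic subgroups} are the conjugates of the groups $W_I=\langle I\rangle$ for $I\subset S$, and the rank of such a conjugate is $\#I$. A parabolic subgroup of $W$ contained in $W_I$ is a parabolic subgroup of $(W_I,I)$. We write $\ell$ for the length, $\des(w)=\{s\in S:\ell(ws)<\ell(w)\}$, and $\asc(w)=S-\des(w)$. For finite $W$, the two notions of parabolic subgroup agree.

\begin{defi}
The poset $\PP=\PP(W)$ is the set of cosets $wG$, with $w\in W$ and $G$ parabolic, ordered by inclusion. We let $\bar\PP:=\PP-\{W\}$ and $\hat\PP:=\PP\cup\{\varnothing\}$. The group $W$ acts by left multiplication.
\end{defi}

Since $wG=(wGw^{-1})w$, right cosets give the same poset. The rank of $G$ defines a grading, and $\bar\PP$ has dimension $n-1$.

\begin{prop}\label{prop:basic}
Each open interval of $\hat\PP$ is isomorphic either to $\bar\PP(G)$ for a parabolic subgroup $G$, or to an open interval $(G,G')$ in the poset of parabolic subgroups. Moreover, $\PP(W_1\times W_2)=\PP(W_1)\times\PP(W_2)$.
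\end{prop}

\begin{proof}
Multiplication by $w^{-1}$ sends $(\varnothing,wG)$ to $\bar\PP(G)$. It sends $(wG,wG')$ to $(G,G')$, whose elements are subgroups because they contain the identity. The parabolic subgroups of a product are the products of parabolic subgroups.
\end{proof}

\section{Topology of the parabolic coset poset}

A complex or poset of dimension $r$ is {\it spherical} if it is $(r-1)$-connected, that is, homotopy equivalent to a wedge of $r$-spheres. The empty poset is the $(-1)$-sphere. We say that $\PP$ is {\it (homotopy) Cohen-Macaulay} if all open intervals of $\hat\PP$ are spherical.

We begin with complex reflection groups, for which we need two published results. The {\it link} of a cone is its intersection with the unit sphere.

\begin{prop}[Hamm~\cite{Ha}]\label{prop:hamm}
Let $Y\subset\mathbb{C}^N$ be the zero set of $r$ nonconstant homogeneous polynomials, and assume that $\dim Y=N-r$. Then the link of $Y$ is $(N-r-2)$-connected. The singularities of $Y$ need not be isolated.
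\end{prop}

\begin{prop}[Ziegler and \v{Z}ivaljevi\'c~\cite{ZZ}]\label{prop:zz}
Consider a finite family of linear subspaces of a Euclidean space. Let $Q$ be the poset of intersections of nonempty subfamilies, under reverse inclusion. The link of the union of the family is homotopy equivalent to
\[
\bigvee_{E\in Q}\Delta(Q_{<E})*\mathbb{S}^{\dim E-1},
\]
where $\Delta$ denotes the order complex.
\end{prop}

It will be useful in Section~\ref{sec:homo} to treat slightly more than $\bar\PP$. For $Z\in\LL$, let
\[
\PP_Z:=\{wW_X : w\in W,\ X\in\LL,\ X\subset Z\},\qquad \bar\PP_Z:=\PP_Z-\{W\}.
\]
This is a $W$-stable order filter of $\PP$, and $\PP_V=\PP$.

\begin{prop}\label{prop:complex}
Let $W$ be a complex reflection group and let $Z\in\LL$ have dimension $k$. Then $\bar\PP_Z$ is spherical of dimension $k-1$.
\end{prop}

\begin{proof}
We may assume $k\geq1$. To a coset $C=wW_X$, attach the subspace
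\[
\Gamma(C):=\{(x,wx):x\in X\}\subset V\times V.
\]
The coset $C$ is the set of elements of $W$ whose graph contains $\Gamma(C)$. So $C\subset C'$ if and only if $\Gamma(C)\supset\Gamma(C')$. Consider the subspaces $\Gamma(wW_Z)$ of $Z\times V$, for $w\in W$. We have
\[
\bigcap_i\Gamma(w_iW_Z)=\Gamma(w_1W_X),\qquad\text{where } X=Z\cap\bigcap_i\Fix(w_1^{-1}w_i)\in\LL.
\]
Every $C\in\PP_Z$ is obtained in this way, by letting the $w_i$ run through $C$. The intersection poset of these subspaces is therefore $\PP_Z$, with maximum $\Gamma(W)=\{0\}$. Let $Y$ be their union. Taking $E=\{0\}$ in Proposition~\ref{prop:zz}, we see that $\Delta(\bar\PP_Z)$ is a wedge summand of the link of $Y$ up to homotopy, hence a retract.

By the Chevalley-Shephard-Todd theorem, the invariant ring of $W$ is generated by $n$ homogeneous polynomials $f_1,\dots,f_n$. Invariants of a finite group separate its orbits, so
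\[
Y=\{(z,v)\in Z\times V : f_i(z)=f_i(v)\text{ for }1\leq i\leq n\}.
\]
Thus $Y$ has dimension $k$ and is defined by $n$ equations in $\mathbb{C}^{k+n}$. By Proposition~\ref{prop:hamm}, its link is $(k-2)$-connected, and so is the retract $\Delta(\bar\PP_Z)$. The latter has dimension $k-1$.
\end{proof}

We turn to an {\it irreducible infinite} Coxeter system $(W,S)$. The nonempty faces of the Coxeter complex $\CC$ are the cosets $uW_I$ with $I\subsetneq S$. Such a face has {\it type} $I$, dimension $n-1-\#I$, and stabilizer $uW_Iu^{-1}$. The faces are realized as simplicial cones whose union is the Tits cone $U$. This cone is convex \cite[Section~5.13]{Hu}. Because $W$ is irreducible and infinite, we also have $U\cap-U=\{0\}$ (Vinberg~\cite{Vi}, see also \cite[Section~2.1]{Kr}).

\begin{lemm}\label{lemm:fixed}
If $G$ is a proper parabolic subgroup, the subcomplex $\CC^G$ of faces fixed by $G$ is contractible.
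\end{lemm}

\begin{proof}
The points of $\CC^G$ are the rays in the set of nonzero $G$-fixed points of $U$. By the facts above, this set is nonempty and convex. Since $\CC$ need not be locally finite, we check that straight-line homotopies stay in finite subcomplexes.

If exactly $j$ positive roots are negative at a point $x\in U$, then $x$ lies in a closed chamber of length $j$: take the shortest chamber containing $x$. Let $A$ be a finite subcomplex of $\CC^G$. Only finitely many positive roots take a negative value on the cones of $A$, and no other positive root does so on their convex hull. This hull is therefore covered by finitely many chambers. So the straight-line homotopy contracts $A$ inside a finite subcomplex of $\CC^G$. All homotopy groups of $\CC^G$ thus vanish.
\end{proof}

\begin{defi}
Let $\DD$ be the simplicial complex whose faces are the pairs $(f,g)$ of faces of $\CC$ having the same type. Its facets are the pairs $(u,v)\in W^2$. The group $W$ acts by $w\cdot(f,g)=(wf,g)$.
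\end{defi}

This is an analog of the Segre product of posets~\cite{BWe}, and it plays the role of the variety $Y$ above. We will use Quillen's fiber lemma~\cite{Qu}: an order-preserving or order-reversing map of posets is a homotopy equivalence if the preimage of each principal order filter is contractible.

\begin{prop}\label{prop:segre}
There is a $W$-equivariant map $\DD\to\bar\PP$ which is a homotopy equivalence. The poset $\bar\PP$ is spherical.
\end{prop}

\begin{proof}
For a nonempty face $(f,g)=(uW_I,vW_I)$, let
\[
\pi(f,g):=\{w\in W: wg=f\}=uW_Iv^{-1}\in\bar\PP.
\]
This map is equivariant and order-reversing. We have $\pi(f,g)\supset wG$ if and only if $g\in\CC^G$ and $f=wg$. So the preimage of the filter above $wG$ is the face poset of $\CC^G$, and $\pi$ is a homotopy equivalence by Lemma~\ref{lemm:fixed}.

Now list the facets $(u,v)$ of $\DD$ by weakly increasing $\ell(u)+\ell(v)$. The facets containing the face $(uW_I,vW_I)$ are the elements of $uW_I\times vW_I$. If $I$ avoids $\des(u)\cup\des(v)$, then $(u,v)$ is the unique shortest one. Otherwise, $I$ contains some $s$ in this set, and the face lies in the codimension one face of type $\{s\}$, which is shared with an earlier facet $(us,v)$ or $(u,vs)$. The list is thus a shelling, and $\DD$ is homotopy equivalent to a wedge of $(n-1)$-spheres (see~\cite{Bj} for infinite shellings).
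\end{proof}

The poset of parabolic subgroups is no longer a geometric lattice in general, so its intervals need an argument. The one below is similar to that used for support lattices in~\cite{MSS}.

\begin{lemm}\label{lemm:interval}
If $G$ is a proper parabolic subgroup, the interval $(G,W)$ is spherical.
\end{lemm}

\begin{proof}
The complex $\CC^G$ has dimension $d=n-1-\rk G$, and its $d$-dimensional faces are those whose stabilizer equals $G$. Sending a face to its stabilizer thus maps the $(d-1)$-skeleton of $\CC^G$ to $(G,W)$. The preimage of the filter above $G'$ is $\CC^{G'}$, so this map is a homotopy equivalence. The $(d-1)$-skeleton of a contractible complex is $(d-2)$-connected, and $(G,W)$ has dimension $d-1$.
\end{proof}

\begin{theo}\label{theo:CM}
Let $W$ be a finite complex reflection group or a Coxeter group of finite rank. Then $\PP$ is homotopy Cohen-Macaulay.
\end{theo}

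\begin{proof}
Parabolic subgroups are groups of the same kind as $W$. By Proposition~\ref{prop:basic}, it is therefore enough to show, for every such $W$, that $\bar\PP$ and the intervals $(G,W)$ are spherical.

For finite $W$, this follows from Proposition~\ref{prop:complex} and the shellability of geometric lattices. For an irreducible infinite Coxeter group, it follows from Proposition~\ref{prop:segre} and Lemma~\ref{lemm:interval}.

Finally, let $W=W_1\times W_2$ and $G=G_1\times G_2$. By~\cite{Qu,Wa}, the poset $\bar\PP$ is homeomorphic to the join $\bar\PP(W_1)*\bar\PP(W_2)$. Likewise, $(G,W)$ is homeomorphic to the suspension of $(G_1,W_1)*(G_2,W_2)$ when $G_1\neq W_1$ and $G_2\neq W_2$, and a factor with $G_i=W_i$ can be dropped. Joins and suspensions of spherical complexes are spherical, so we conclude by induction on the number of factors.
\end{proof}

\section{Homology character}\label{sec:homo}

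Let $W$ be a complex reflection group. For $X\in\LL$, let $\bphi_X$ be the permutation character of $W/W_X$, and let $\mu(X):=\mu(X,\{0\})$ be the M\"obius function of $\LL$. It is nonzero and has sign $(-1)^{\dim X}$. For $Z\in\LL$, let $\bxi_Z$ be the character of $\tilde H_{\dim Z-1}(\bar\PP_Z)$, so that $\bxi=\bxi_V$.

Once Proposition~\ref{prop:complex} is known, the next formula is obtained as in \cite[Theorem~4.1]{DJV}, where it is derived from Sundaram's method~\cite{Su}.

\begin{theo}\label{theo:char}
For each $Z\in\LL$, we have
\[
\bxi_Z=(-1)^{\dim Z}\sum_{X\in\LL,\;X\subset Z}\mu(X)\,\bphi_X.
\]
In particular, $\bxi=(-1)^n\sum_{X\in\LL}\mu(X)\,\bphi_X$.
\end{theo}

\begin{proof}
The case $Z=\{0\}$ is trivial. Otherwise, let $w\in W$. By Proposition~\ref{prop:complex} and the Hopf trace formula, $(-1)^{\dim Z-1}\bxi_Z(w)$ is the reduced Euler characteristic of the subposet of $\bar\PP_Z$ fixed by $w$. By Hall's theorem, this equals $-\sum_C\mu(C,W)$, where $C$ runs over the fixed elements of $\PP_Z$ and $\mu$ is computed in the fixed subposet. If $C\in W/W_X$ is fixed, then so is every coset above it, and $\mu(C,W)=\mu(X)$. There are $\bphi_X(w)$ such cosets.
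\end{proof}

\begin{prop}\label{prop:sign}
For each $w\in W$, the integer $\bxi(w)$ is nonzero and has sign $(-1)^{\codim\Fix(w)}$.
\end{prop}

\begin{proof}
Let $Z=\Fix(w)$ and $k=\dim Z$. We have $\bphi_X(w)=\#\{g\in W:gX\subset Z\}/\#W_X$. Since $\mu(X)$ and $\#W_X$ depend only on the orbit of $X$, we get
\[
(-1)^n\bxi(w)=\sum_{g\in W}\;\sum_{X\subset g^{-1}Z}\frac{\mu(X)}{\#W_X}=\sum_{X\subset Z}\mu(X)\,[W:W_X]=(-1)^k\dim\bxi_Z.
\]
It remains to see that $\bxi_Z\neq0$. A reflection with hyperplane $H$ has fixed space $\bigwedge^kH$ in $\bigwedge^kV$, so the fixed space of $W_X$ is $\bigwedge^kX$. For $X\subset Z$, it vanishes unless $X=Z$. The scalar product of $\bxi_Z$ with the character of $\bigwedge^kV$ is therefore $|\mu(Z)|>0$.
\end{proof}

\begin{theo}\label{theo:real}
The following conditions on a complex reflection group $W$ are equivalent:
\begin{itemize}
\item for some linear character $\bchi$, the product $\bxi\otimes\bchi$ is a nonnegative combination of the $\bphi_X$,
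\item $W$ is the complexification of a real reflection group.
\end{itemize}
\end{theo}

\begin{proof}
For a real group, one can take $\bchi=\bepsilon$ by \cite[Theorem~6.4]{DJV}. Conversely, assume the first condition. Then $\bxi\otimes\bchi$ has nonnegative values, so $\bchi(w)=(-1)^{\codim\Fix(w)}$ by Proposition~\ref{prop:sign}. Let $W'$ be an irreducible factor of $W$, with degrees $d_i$. The formula of Shephard and Todd reads
\[
\sum_{w\in W'}q^{\codim\Fix(w)}=\prod_i\big(1+(d_i-1)q\big).
\]
At $q=-1$ the left-hand side vanishes, because $\bchi$ is a nontrivial linear character of $W'$. So some $d_i$ equals $2$. An irreducible representation of a finite group with a nonzero invariant quadratic form is real.
\end{proof}

For finite Coxeter groups, \cite[Theorem~6.4]{DJV} writes $\bxi\otimes\bepsilon$ as a sum over the chambers contained in a generic half-space. In the infinite case, the sum runs over the whole Tits cone.

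\begin{theo}\label{theo:infinite}
Let $W$ be an irreducible infinite Coxeter group, and let $A$ be the set of $v\in W$ such that $W_{\asc(v)}$ is finite. The module $\tilde H_{n-1}(\bar\PP;\mathbb{Z})$ has an exhaustive increasing filtration with quotients $\Ind_{W_{\asc(v)}}^W(\bepsilon)$, one for each $v\in A$. Moreover,
\[
\tilde H_{n-1}(\bar\PP;\mathbb{Q})\otimes\bepsilon\;\simeq\;\bigoplus_{v\in A}\mathbb{Q}[W/W_{\asc(v)}].
\]
\end{theo}

\begin{proof}
By Proposition~\ref{prop:segre}, we can replace $\bar\PP$ with $\DD$. List the elements $v_1,v_2,\dots$ of $W$ by weakly increasing length. Let $\DD_j$ be the $W$-stable subcomplex generated by the facets $(u,v_i)$ with $i\leq j$. Then $\DD_1\simeq\CC$ is contractible, and $v_1\notin A$.

Let $j\geq2$ and $J=\asc(v_j)$. The faces of $\DD_j$ outside $\DD_{j-1}$ are the pairs $(uW_I,v_jW_I)$ with $u\in W$ and $I\subset J$. The vertices of a face are labeled by distinct elements of $S$, and we orient the faces by a total order on $S$ in which $J$ comes first. The chain complex of the pair $(\DD_j,\DD_{j-1})$ is then induced, from $W_J$ to $W$, from the augmented chain complex of the Coxeter complex of $W_J$, shifted by $n-\#J$.

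This Coxeter complex is contractible if $W_J$ is infinite. Otherwise, it is a $(\#J-1)$-sphere with homology $\bepsilon$ (see~\cite{AB,Bj}). So $H_*(\DD_j,\DD_{j-1})$ vanishes if $v_j\notin A$, and it is $\Ind_{W_J}^W(\bepsilon)$ in degree $n-1$ if $v_j\in A$. By induction, each $\DD_j$ has reduced homology only in degree $n-1$, and the long exact sequences give the filtration.

Over $\mathbb{Q}$, a module induced from a finite subgroup is projective, so the filtration splits. Tensoring with $\bepsilon$ gives the last formula.
\end{proof}

\begin{rema}
The homology of a join is the tensor product of the homologies. So for {\it every} Coxeter group of finite rank, $\tilde H_{n-1}(\bar\PP;\mathbb{Q})\otimes\bepsilon$ is a permutation module whose stabilizers are finite parabolic subgroups.
\end{rema}

\section{Unimodal orders}\label{sec:unimodal}

In this section and the next, $W$ is a finite complex reflection group. We now allow nonzero fixed vectors, which does not affect $\PP$. If $K\subset W$ is a reflection subgroup and $G$ is parabolic in $W$, then $G\cap K$ is parabolic in $K$, directly from the definition.

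\begin{defi}
Let $\Omega$ be a finite $W$-set with a total order, and let $O\subset\Omega$ be an orbit of a parabolic subgroup $G$. Two distinct points of $O$ are {\it neighbors} if a reflection of $G$ sends one to the other. A {\it local minimum} of $O$ is a point with no smaller neighbor. The order is {\it unimodal} if, for every $G$, each $G$-orbit has a single local minimum. The group $W$ is {\it unimodal} if $W$, acted on by left multiplication, has a unimodal order.
\end{defi}

The name is borrowed from the analogous numberings of vertices of simple polytopes~\cite{WH}.

\begin{prop}\label{prop:rao}
The poset $\hat\PP$ is CL-shellable if and only if $W$ is unimodal.
\end{prop}

\begin{proof}
By Bj\"orner and Wachs~\cite{BW}, CL-shellability is equivalent to the existence of a recursive atom ordering. This is an ordering $a_1,a_2,\dots$ of the atoms such that:
\begin{itemize}
\item each interval $[a_j,\hat1]$ has a recursive atom ordering beginning with the atoms that cover some $a_i$ with $i<j$,
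\item if $i<j$ and $a_i,a_j<y$, then some $z\leq y$ covers both $a_j$ and an earlier atom.
\end{itemize}
The atoms of $\hat\PP$ are the elements of $W$, and the intervals above them are isomorphic to $\LL$. Every atom ordering of a geometric lattice is recursive~\cite{BW}, so the first condition always holds. The second one says that an element $w$ which is not the minimum of $y=Gw$ has a smaller neighbor in $Gw$.
\end{proof}

\begin{lemm}\label{lemm:rank2}
An order on $\Omega$ is unimodal as soon as the orbits of the parabolic subgroups of rank $2$ have a single local minimum.
\end{lemm}

\begin{proof}
In rank at most $1$, any two points of an orbit are neighbors and there is nothing to check. For a general parabolic subgroup $G$, write $x\to y$ when $y$ is a smaller neighbor of $x$. Suppose that $x\to sx$ and $x\to tx$. The reflections $s,t$ lie in a parabolic subgroup $G'\subset G$ of rank at most $2$, so arrows lead from both $sx$ and $tx$ to the minimum of $G'x$. By Newman's diamond lemma~\cite{Ne}, each connected component has a single terminal point. The components are the $G$-orbits, because $G$ is generated by reflections.
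\end{proof}

\begin{lemm}\label{lemm:tower}
Let $K$ be a reflection subgroup of $W$. If $K$ is unimodal and $W/K$ has a unimodal order, then $W$ is unimodal. In particular, a product of unimodal groups is unimodal.
\end{lemm}

\begin{proof}
Choose a representative $g$ of each coset of $K$. Order the elements $gk$ of $W$ first by $gK$, then by $k$. Suppose that $w=gk$ is not the minimum of $Gw$. If $gK$ is not the minimum of its $G$-orbit, a reflection of $G$ decreases $gK$, hence $w$. Otherwise, the minimum of $Gw$ has the form $gk'$ with $k'<k$. Then $k'k^{-1}$ lies in the parabolic subgroup $K\cap g^{-1}Gg$ of $K$. So this subgroup contains a reflection $t$ with $tk<k$, and $gtg^{-1}\in G$ decreases $w$. For a product $W_1\times W_2$, take $K=W_2$.
\end{proof}

\begin{lemm}\label{lemm:words}
The lexicographic order on the orbit of $(1,\dots,1)$ under $G(m,p,n)$ is unimodal, for any total order on the $m$th roots of unity.
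\end{lemm}

\begin{proof}
A parabolic subgroup $G$ is described by a partition of $\{1,\dots,n\}$ into sets $I_0,\dots,I_r$ (with $I_0$ possibly empty) and by $m$th roots of unity $c_i$. It is the product of $G(m,p,\#I_0)$, acting on the coordinates in $I_0$, and of the groups that permute the numbers $x_i/c_i$ for $i\in I_j$, where $j\geq1$.

Let $y$ be the minimum of $Gx$, with $y\neq x$, and let $i$ be the first index such that $y_i\neq x_i$. We need a reflection of $G$ that changes $x_i$ into $y_i$ and keeps the earlier coordinates.
\begin{itemize}
\item If $i\in I_j$ with $j\geq1$, there is $l>i$ in $I_j$ such that $x_l/c_l=y_i/c_i$. Use the transposition of $i$ and $l$.
\item If $i\in I_0$ and there is $l>i$ in $I_0$, use $(x_i,x_l)\mapsto(cx_l,c^{-1}x_i)$ with $c=y_i/x_l$.
\item If $i=\max I_0$, then $y_i/x_i=\prod_{l\in I_0}y_l/x_l$ is an $(m/p)$th root of unity. Use a diagonal reflection.\qedhere
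\end{itemize}
\end{proof}

The real case of the next proposition is implicit in the weak order argument of~\cite{DJV}.

\begin{prop}\label{prop:families}
Real reflection groups, the groups $G(m,p,n)$, and all groups of rank at most $2$ are unimodal.
\end{prop}

\begin{proof}
For a real group, choose vectors $a,b$ such that the numbers $\langle wa,b\rangle$ are distinct, and sort $W$ by decreasing value. Then $w$ is a local minimum of $Gw$ if and only if $wa$ and $b$ lie in the same chamber of $G$. This holds for exactly one element of the coset.

For $G(m,p,n)$, the stabilizer of $(1,\dots,1)$ is the real group $\mathfrak{S}_n$, so Lemmas~\ref{lemm:tower} and~\ref{lemm:words} apply.

In rank at most $2$, only $G=W$ matters. Since reflections generate $W$, we can list its elements so that each one after the first has an earlier neighbor.
\end{proof}

\section{The case of the exceptional groups}\label{sec:exc}

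By the Shephard-Todd classification, the irreducible groups not covered by Proposition~\ref{prop:families} are $G_{24}$, $G_{25}$, $G_{26}$, $G_{27}$, $G_{29}$, $G_{31}$, $G_{32}$, $G_{33}$ and $G_{34}$. We apply Lemma~\ref{lemm:tower} to seven of them. Their reflection subgroups and parabolic subgroups are taken from the tables in~\cite{LT,Ta}. Below, a {\it dihedral} group is a real reflection group of rank $2$, possibly $A_1\times A_1$.

\begin{lemm}\label{lemm:dihedral}
Let $K$ be a reflection subgroup of $W$, and let $O\subset W/K$ be an orbit of a dihedral parabolic subgroup $G$. If $O$ is not free, it has a single local minimum for every order. If $O$ is free, it splits into two orbits of the rotation subgroup, called its {\it halves}. It then has a single local minimum if and only if its two smallest points lie in different halves.
\end{lemm}

\begin{proof}
If $O$ is not free, each $x\in O$ is fixed by a reflection $s\in G$, by Steinberg's theorem. For $g\in G$, one of $g$ and $gs$ is a reflection, so any two points of $O$ are neighbors. If $O$ is free, two points are neighbors exactly when they lie in different halves.
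\end{proof}

\begin{prop}\label{prop:six}
The groups $G_{24}$, $G_{25}$, $G_{26}$, $G_{27}$, $G_{29}$ and $G_{31}$ are unimodal.
\end{prop}

\begin{proof}
We use the subgroups $K$ of the following table, where $N_W$ and $N_K$ are the numbers of reflecting hyperplanes. Except in $G_{26}$, the hyperplanes of $W$ form a single orbit and the reflections have prime order. By double counting, each reflection then fixes $[W:K]\,N_K/N_W$ points of $W/K$.
\[
\begin{array}{c|cccccc}
W & G_{24} & G_{25} & G_{26} & G_{27} & G_{29} & G_{31}\\ \hline
K & B_3 & G_4 & G_{25} & H_3 & G(4,4,4) & G_{29}\\
{[W:K]} & 7 & 27 & 2 & 18 & 5 & 6\\
N_K/N_W & 9/21 & 4/12 & & 15/45 & 24/40 & 40/60\\
\text{fixed points} & 3 & 9 & & 6 & 3 & 4
\end{array}
\]
Each $K$ is covered by Proposition~\ref{prop:families} or appears earlier in the table. So it suffices to give a unimodal order on each $W/K$.

{\it The groups $G_{26}$, $G_{29}$, $G_{31}$.} Each reflection acts on $W/K$ as a transposition or trivially. If reflections of $G$ induce $(x\,y)$ and $(y\,z)$, then a conjugate reflection induces $(x\,z)$. So any two points of a $G$-orbit are neighbors, and every order is unimodal.

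{\it The group $G_{24}$.} The parabolic subgroups of rank $2$ are dihedral of order $6$ or $8$. A free orbit would leave at most one point to be fixed by a reflection, rather than $3$. So every order is unimodal, by Lemmas~\ref{lemm:rank2} and~\ref{lemm:dihedral}.

{\it The group $G_{27}$.} The center contains a subgroup $C$ of order $3$. It acts freely on $W/K$, since the center of $H_3$ has order $2$. Choose an order that begins with one point from each of the six $C$-orbits.

A parabolic subgroup $G$ of rank $2$ is dihedral of order $6$, $8$ or $10$. Let $O$ be a free $G$-orbit. Its three translates by $C$ cannot be disjoint, as the reflections of $G$ would then have no fixed point. So $O$ is $C$-stable, which forces $\#O=6$. The group $C$ commutes with $G$ and has odd order, so it preserves each half of $O$. The halves are thus $C$-orbits, and the two smallest points of $O$ are their chosen representatives. Lemma~\ref{lemm:dihedral} applies.

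{\it The group $G_{25}$.} Here $K$ is parabolic, so $W/K$ is the orbit of a vector. Order it by a generic real linear form $\lambda$. A parabolic subgroup $G$ of rank $2$ is either a product $\langle s\rangle\times\langle t\rangle$ of two groups of order $3$, or $G_4$. In the first case, $\lambda(s^it^jx)$ is the sum of a function of $i$ and a function of $j$, so a local minimum is global.

In the second case, there is no free orbit since $24+9>27$. A nontrivial orbit $O$ therefore has $8$ points, with stabilizers of order $3$. The six reflections of $G$ that move a point $x\in O$ send it to six distinct points, because $tx-x$ spans the root line of $t$. Let $z\in G$ act as $-1$ on $\Fix(G)^\perp$. No reflection of $G$ has the eigenvalue $-1$, so $zx$ is not among these six points. Hence $x$ is a neighbor of all other points of $O$ except $zx$. As $\lambda(x)+\lambda(zx)$ is constant on $O$, the element $z$ exchanges the minimum and the maximum. The minimum is therefore the only local minimum.
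\end{proof}

\begin{prop}\label{prop:33}
The group $G_{33}$ is unimodal.
\end{prop}

\begin{proof}
Let $\omega=e^{2\pi i/3}$ and $\theta=1+2\omega=i\sqrt3$. The group $W=G_{33}$ has order $51840$ and contains $-1$. Its $45$ reflections are the maps $x\mapsto x-\langle x,r\rangle r$ of $\mathbb{C}^5$, for the roots
\[
e_j-\omega^ke_l\quad(1\leq j<l\leq4),\qquad r_u=\tfrac1{\sqrt3}(u_1,u_2,u_3,u_4,\sqrt2),
\]
where the $u_j$ are cube roots of unity with product $1$ (see \cite[Chapter~7]{LT}). Its parabolic subgroups of rank $2$ have type $A_1\times A_1$ or $A_2$.

Let $b=\sqrt{3/2}\,e_5$. Its stabilizer is $K=G(3,3,4)$, of order $648$, so $\Omega=Wb$ has $80$ elements. Put $\lambda(x)=2\langle x,b\rangle$, and call the fibers of $\lambda$ on $\Omega$ the {\it levels}. Since $\langle b,r_u\rangle=1$, the orbit contains the $27$ vectors $b-r_u$, on which $\lambda=1$. Take $u=(\omega,\omega,\omega,1)$ and $u'=(1,1,1,1)$. The reflection with root $r_{u'}$ sends $b-r_u$ to $b-r_u+\omega r_{u'}$. This vector has $\lambda=\theta$, and its projection to $\mathbb{C}^4$ is a nonzero multiple of $e_4$, so its $K$-orbit has $12$ elements. With $b$ and the negatives of all these vectors, we have found $2(1+27+12)=80$ elements. So there are six levels, each of which is a $K$-orbit.

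Each level has an order that is unimodal for $K$. For the levels of size $27$, this is Lemma~\ref{lemm:words}. The levels of size $12$ are isomorphic to the set of vectors $\omega^ke_j$. There, a parabolic subgroup of rank $2$ acts freely on the orbit of $\omega^ke_j$ only if all its roots involve $e_j$. It is then the group $G(3,3,2)$ on two coordinates $j,l$, and the halves are $\{\omega^ke_j\}_k$ and $\{\omega^ke_l\}_k$. So any order beginning with $e_1,e_2,e_3,e_4$ is unimodal.

We order $\Omega$ by concatenating the levels in the sequence
\begin{equation}\label{eq:levels}
3,\quad 1,\quad \theta,\quad -1,\quad -\theta,\quad -3.
\end{equation}
We have $|\langle b,r\rangle|\in\{0,1\}$ for every root $r$, and by invariance the same holds for every $x\in\Omega$ in place of $b$. Hence, for a reflection $t$ with root $r$,
\begin{equation}\label{eq:two}
|\lambda(x)-\lambda(tx)|=2\,|\langle x,r\rangle\langle r,b\rangle|=2\qquad\text{unless $t$ fixes $x$ or $b$.}
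\end{equation}
Let $O$ be a free orbit of a parabolic subgroup $G$ of rank $2$. By Lemmas~\ref{lemm:rank2} and~\ref{lemm:dihedral}, we must show that its two smallest points lie in different halves. If $G\subset K$, this holds because $O$ lies in a single level.

Suppose that $G\cap K=\langle s\rangle$ for a reflection $s$. Then $s$ preserves $\lambda$ and exchanges the halves. Two points in the same half can be written $x$ and $stx$ with $t\neq s$ a reflection of $G$, and $\lambda(stx)=\lambda(tx)\neq\lambda(x)$ by~\eqref{eq:two}. So the first level that meets $O$ contains exactly one point of each half.

Suppose finally that $G\cap K$ is trivial. Let $A$ and $B$ be the multisets of values of $\lambda$ on the two halves, both of size $2$ or both of size $3$. They have the same mean, since the barycenter of each half is the projection of $O$ to $\Fix(G)$. By~\eqref{eq:two}, each element of $A$ is at distance $2$ from each element of $B$. The pairs of values at distance $2$ are
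\[
\{3,1\},\quad\{1,-1\},\quad\{-1,-3\},\quad\{1,\pm\theta\},\quad\{-1,\pm\theta\}.
\]
If neither $A$ nor $B$ is constant, their supports are $\{1,-1\}$ and $\{\theta,-\theta\}$, and the equality of means forces size $2$. If $A$ is constant, then $B$ is an antipodal pair or an equilateral triangle centered at the value of $A$. Up to exchanging $A$ and $B$, this leaves five possibilities:
\[
\begin{array}{c|ccccc}
A & 1,-1 & 1,1 & -1,-1 & 1,1,1 & -1,-1,-1\\ \hline
B & \theta,-\theta & 3,-1 & 1,-3 & 3,\theta,-\theta & \theta,-\theta,-3
\end{array}
\]
In each column, the first two entries for the order~\eqref{eq:levels} come one from $A$ and one from $B$. So the order on $\Omega$ is unimodal, and Lemma~\ref{lemm:tower} concludes the proof.
\end{proof}

\begin{theo}\label{theo:shell}
Let $W$ be a finite complex reflection group with no irreducible factor of type $G_{32}$ or $G_{34}$. Then $\hat\PP$ is CL-shellable.
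\end{theo}

\begin{proof}
The irreducible factors of $W$ are unimodal by Propositions~\ref{prop:families}, \ref{prop:six} and~\ref{prop:33}. Apply Lemma~\ref{lemm:tower} and Proposition~\ref{prop:rao}.
\end{proof}

\section{Final remarks}\label{sec:final}

Let us first explain why Theorems~\ref{theo:CM} and~\ref{theo:shell} cannot be deduced from \cite[Theorem~4.3]{DJ}. The proof given there lists the group so that each element after the first has an earlier neighbor. This is the unimodality condition for $G=W$ only, whereas the lexicographic argument needs it in every coset. The statement itself, made over any algebraically closed field, has the following counterexample.

Let $M$ be the additive group of symmetric $3\times3$ matrices over $\mathbb{F}_2$, acting on $\overline{\mathbb{F}}_2^{\,3}\oplus\overline{\mathbb{F}}_2^{\,3}$ by $A\cdot(x,y)=(x,y+Ax)$. Its isotropy subgroups are the groups $M_E$ of matrices with row space in $E$, for the subspaces $E\subset\mathbb{F}_2^3$. Each $M_E$ is generated by the reflections $vv^{\mathsf T}$ with $0\neq v\in E$, as required in~\cite{DJ}. Let $\tilde M=\mathbb{F}_2^7$ have a basis indexed by the nonzero vectors $v$, and let $\tilde M_E$ be spanned by the basis vectors indexed by $E-\{0\}$. The natural surjection $\tilde M\to M$ has a kernel of order $2$, and it maps $\tilde M_E$ isomorphically to $M_E$ when $\dim E\leq2$. So the poset of cosets of these $\tilde M_E$ is a double cover of the poset of cosets of the proper subgroups $M_E$. The cover is connected, because the $\tilde M_E$ generate $\tilde M$. The latter poset is thus pure of dimension $2$ and not simply connected, so it is not shellable.

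We do not know whether $\hat\PP$ is shellable for $G_{32}$ and $G_{34}$. By Proposition~\ref{prop:rao} and Lemma~\ref{lemm:rank2}, CL-shellability amounts to ordering the group so that each parabolic coset of rank $2$ has a single local minimum. We have neither found such an order nor ruled one out. Shellability of $\bar\PP$ for infinite Coxeter groups is also left open, as is the existence of an EL-labeling of $\hat\PP$ in general.

\end{document}
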